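\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{Remark}{Remark}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\m}{\mathbf m}
\newcommand{\g}{\mathbf g}
\newcommand{\B}{\mathbb B}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\Z}{\mathcal Z}
\newcommand{\G}{\mathcal G}
\newcommand{\dets}{{\det}^*}

\begin{document}
\title{Spectral Determinants on Complete Flat Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.}
We evaluate the regularized determinant of the Friedrichs Laplacian on every complete oriented flat surface with finitely many conical points. The genus, the conical angles and the holonomy are arbitrary. Cylindrical and conical ends may occur together, and so may the ends produced by higher order poles of a meromorphic one-form with nonzero residues. The answer is written in terms of the theta-function and the prime form and contains no undetermined constant. In particular, we find the constant in the formula of Hillairet, Kalvin and Kokotov for Mandelstam diagrams and extend that formula to all strata. The main intermediate result is an anomaly formula of Polyakov type for surfaces with ends.

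\section{Introduction}

A Mandelstam diagram is a noncompact flat surface $\M$ assembled from finitely many finite and semi-infinite cylinders. In complex-analytic terms it is a compact Riemann surface $X$ with the metric $|\omega|^2$, where $\omega$ is a differential of the third kind with real residues and imaginary periods. The Laplacian $\Delta$ on $\M$ has continuous spectrum. Hillairet, Kalvin and Kokotov \cite{HKK1} regularized its determinant by comparison with the Laplacian $\mathring\Delta$ on a genus zero diagram with the same ends, and obtained
\begin{equation}\label{HKK}
\det(\Delta,\mathring\Delta)=C\,\det\Im\B\,|\tau|^2 .
\end{equation}
Here $\B$ is the period matrix of $X$ and $\tau$ is the Bergman tau-function. The zeros of $\omega$ are assumed to be simple. The formula comes from integrating a system of variational equations, so the factor $C$, which depends on the genus and on the residues, remains unknown.

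Mandelstam diagrams belong to a much larger class. Let $\m$ be a flat conformal metric on $X\setminus\{P_1,\dots,P_N\}$ which in a local parameter $z$ centered at $P_j$ has the form
\begin{equation}\label{local}
\m=|z|^{2\beta_j}e^{2\phi_j(z)}|dz|^2,\qquad \beta_j\in\mathbb R,\quad \phi_j\text{ harmonic near }0 .
\end{equation}
Then $\sum\beta_j=2g-2$, where $g$ is the genus of $X$. The point $P_j$ is a \emph{conical point} if $\beta_j>-1$, a \emph{cylindrical end} if $\beta_j=-1$, and a \emph{conical end} if $\beta_j<-1$. Every connected oriented complete flat surface with finitely many conical points arises in this way \cite{Huber,HT}. For integer $\beta_j\le-2$ the metric is locally $|\omega|^2$, where $\omega$ has a pole of order $-\beta_j$. If the residue there is nonzero, the holonomy around the end is a nontrivial translation, and the end is not isometric to the end of any cone.

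Our aim is to compute the determinant on this whole class, constants included. For $\lambda>0$ we define the determinant $D(\lambda)$ of $\Delta+\lambda$ through the renormalized heat trace. The main result (Theorem~\ref{main}) is the formula
\begin{equation}\label{intro}
\lim_{\lambda\to0+}\frac{D(\lambda)}{\Lambda(\lambda)}
=(2\pi)^{-4/3}\bigl(\pi^{-1/3}e^{4\zeta_R'(-1)}\bigr)^{g-1}\,\prod_{j=1}^N\kappa_j\;\det\Im\B\,|\tau|^2 .
\end{equation}
Here $\zeta_R$ is the Riemann zeta function, $\Lambda$ is the elementary function \eqref{Lambda}, and $|\tau|$ is defined in \eqref{tau} for arbitrary real orders $\beta_j$. The number $\kappa_j$, given in \eqref{kappaj}, depends only on the angle or the circumference at $P_j$. As a consequence, \eqref{HKK} holds on every stratum of Mandelstam diagrams with an explicit $C$ (Corollary~\ref{mand}). For instance, for simple diagrams with two ends of circumference $2\pi r$,
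$$
C=\bigl(\pi^{-1/3}e^{6\zeta_R'(-1)}\bigr)^{g}\,r^{2/3}.
$$

For compact flat surfaces the result is known. Up to a constant it is due to Kokotov and Korotkin \cite{KK} and Kokotov \cite{Kok}. Kalvin \cite{K1} found the dependence on the conical angles, and in \cite{K2} he determined the remaining constant in every genus. The latter paper also evaluates a relative determinant with cylindrical ends that arises in a degeneration of genus two curves. For noncompact surfaces, the general results known to us are \eqref{HKK} and its analog \cite{HKK2} for the metrics $|df|^2$, where $f$ is a meromorphic function. Both contain an undetermined constant. It is remarked in \cite{K1} that ends could be handled by combining the anomaly formula of that paper with the decomposition formulas of \cite{HKK1,HKK2}, but this is not carried out there. Those decomposition formulas do not cover ends of both kinds on one surface, or conical ends with residues. The tau-function of meromorphic differentials was studied by Kalla and Korotkin \cite{KaKo}.

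The argument has three steps and uses no variation of moduli. First we compare the surface with a compact one, obtained by capping the ends. This is a decomposition formula of Burghelea--Friedlander--Kappeler type \cite{Forman,BFK,Carron}, and capping is used in the same way in \cite{HKK1,HKK2}. We give a direct proof that needs only Fredholm determinants and treats all ends at once. It shows that each end contributes a factor which does not depend on the rest of the surface.

Next we find these factors. For cylindrical ends and for ends of exact cones they can be read off from the infinite cylinder and the infinite cone. An end with a residue differs from a cone by a conformal factor which is not integrable at infinity, and it requires a separate argument (Proposition~\ref{var}). Together with Kalvin's theorem this gives an anomaly formula for surfaces with ends.

Finally, we apply the anomaly formula with the Arakelov metric as the reference, as is done for light-cone partition functions in the physical literature \cite{Sonoda,IM}. Faltings' formula \cite{Faltings} and Wentworth's value of the bosonization constant \cite{W1} then lead to \eqref{intro}. Only the Friedrichs extension is considered throughout.

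\section{Regularized determinant and decomposition formula}

Let $X$ be a compact connected Riemann surface. We call a conformal metric $\m$ \emph{tame} if it is smooth outside $P_1,\dots,P_N$ and has the form \eqref{local} near these points. It need not be flat elsewhere. We write $dA$ for its area form, $\Omega$ for its curvature form on $X\setminus\{P_j\}$, and $\M$ for $X$ with the ends removed. Put $\alpha_j=|\beta_j+1|$.

Near $P_j$ we have $\m=|z^{\beta_j}f(z)dz|^2$ with $f$ holomorphic and $f(0)\ne0$. Termwise integration gives a \emph{distinguished} parameter $\zeta_j$ in which \eqref{local} holds with
\begin{equation}\label{dist}
\begin{cases}
\phi_j\equiv\log\alpha_j, &\beta_j\notin\{-1,-2,\dots\},\\
\phi_j\equiv\log r_j, &\beta_j=-1,\\
\phi_j(0)=\log\alpha_j, &\beta_j\in\{-2,-3,\dots\}.
\end{cases}
\end{equation}
From now on $\phi_j$ refers to $\zeta_j$. If $\beta_j\ne-1$, then $|d\zeta_j|$ at $P_j$ is determined by $\m$. If $\beta_j=-1$, then $2\pi r_j$ is the circumference of the end, and $\zeta_j$ can be multiplied by a constant; we regard its choice as part of the data. On a Mandelstam diagram with flat coordinate $z$ we take $\zeta_j=\exp(\mp z/r_j)$, as in \cite{HKK1}.

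Let $\Delta\ge0$ be the Friedrichs extension of the Laplacian on $C_0^\infty(X\setminus\{P_j\})$, and let $H(p,q;t)$ be its heat kernel. Let $\M_\epsilon$ be obtained from $X$ by removing the discs $|\zeta_j|<\epsilon$ around the ends. The renormalized heat trace is
\begin{equation}\label{theta}
\theta(t)=\lim_{\epsilon\to0}\Bigl\{\int_{\M_\epsilon}\Bigl(H(p,p;t)-\frac1{4\pi t}\Bigr)dA
-\sum_{\beta_j=-1}\frac{r_j^2\log(1/\epsilon)}{2t}\sum_{k\ne0}e^{-\pi^2r_j^2k^2/t}\Bigr\}.
\end{equation}
The subtracted term is the same integral over the piece $\epsilon<|\zeta_j|<1$ of an infinite cylinder. Put $\nu(\alpha)=\frac1{12}(\alpha^{-1}-\alpha)$.

\begin{lem}\label{heat}
The limit \eqref{theta} exists, $\theta(t)=O(t)$ as $t\to\infty$, and
$$
\theta(t)=\theta(0)+O(t)\ \text{ as }t\to0,\qquad
\theta(0)=\frac1{12\pi}\int\Omega+\sum_{\beta_j>-1}\nu(\alpha_j).
$$
The same holds for the Dirichlet problem in a domain bounded by smooth closed curves that avoid the $P_j$, except that each curve adds $at^{-1/2}+b+O(t^{1/2})$ to the short time expansion. The numbers $a,b$ are determined by the metric near that curve.
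\end{lem}

This is standard; see Appendix~\ref{A1}. For $\lambda>0$ we define
\begin{equation}\label{D}
\begin{aligned}
\log D(\lambda)&=-\partial_s\Bigl(\frac1{\Gamma(s)}\int_0^\infty t^{s-1}e^{-\lambda t}\theta(t)\,dt\Bigr)\Big|_{s=0}\\
&=\theta(0)\log\lambda-\int_0^\infty e^{-\lambda t}\bigl(\theta(t)-\theta(0)\bigr)\frac{dt}t .
\end{aligned}
\end{equation}
A term $a/(4\pi t)$ in a heat trace contributes $\frac a{4\pi}(\lambda-\lambda\log\lambda)$ to the logarithm of the zeta regularized determinant, and this tends to $0$ with $\lambda$. Hence, if there are no ends, $D(\lambda)\sim\lambda\dets\Delta$ as $\lambda\to0+$, where $\dets$ is the usual determinant with the zero eigenvalue omitted. Likewise, suppose that two surfaces coincide outside compact sets and carry the same parameters in the cylindrical ends. Then their relative determinant in the sense of \cite{Mueller,HKK1,HKK2} satisfies
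\begin{equation}\label{rel}
\det(\Delta+\lambda,\mathring\Delta+\lambda)\sim D(\lambda)/\mathring D(\lambda),\qquad\lambda\to0+.
\end{equation}

Let $A$ denote the area, and put
\begin{equation}\label{Q}
Q(\lambda)=\begin{cases}
\lambda A&\text{if there are no ends},\\[2pt]
2\pi\sqrt\lambda\,\sum_{\beta_j=-1}r_j&\text{if there are ends and all are cylindrical},\\[2pt]
4\pi\sum_{\beta_j<-1}\alpha_j\big/\log(1/\lambda)&\text{if there is a conical end}.
\end{cases}
\end{equation}
Suppose that $\m$ has at least one end. Around the ends choose small discs $U_j=\{|\zeta_j|<\epsilon_j\}$, $\epsilon_j<1$, and put $\Gamma=\bigcup\partial U_j$. Let $\tilde\m$ be a conformal metric that coincides with $\m$ outside the $U_j$ and near $\Gamma$, is smooth in $U_j$, and equals $|d\zeta_j|^2$ near the center of $U_j$. Objects related to $\tilde\m$ carry a tilde. The result of this section is the following.

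\begin{thm}\label{dec}
As $\lambda\to0+$,
$$
D(\lambda)\sim Q(\lambda)\,\frac{\dets\tilde\Delta}{\tilde A}\prod_{\beta_j\le-1}d_j(\lambda),
$$
where $d_j(\lambda)>0$ depends only on the restrictions of $\m$, $\tilde\m$ and $\zeta_j$ to $U_j$.
\end{thm}

\subsection{Dirichlet-to-Neumann operator}

All functions here are real. Let $q_\lambda[u]=\int(|\nabla u|^2+\lambda u^2)\,dA$. For $\lambda>0$ we consider this form on the form domain of $\Delta$. That domain lies in $H^1(X)$ and contains all elements of $H^1(X)$ that vanish near the $P_j$. For $\lambda=0$ we consider the form on $H^1(X)$.

For $f\in H^{1/2}(\Gamma)$ let $\Pi_\lambda f$ be the minimizer of $q_\lambda$ among the functions with trace $f$ on $\Gamma$, and put $n_\lambda[f]=q_\lambda[\Pi_\lambda f]$. The form $n_0$ is conformally invariant, so it is the same for $\m$ and $\tilde\m$. Let $\mathcal H$ be $H^{1/2}(\Gamma)$ with the equivalent norm
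$$
\|f\|^2=n_0[f]+\langle f\rangle^2,
$$
where $\langle f\rangle$ is the mean value over $\Gamma$. Let $\N_\lambda$ be the bounded operator in $\mathcal H$ that represents $n_\lambda$. It is positive definite for $\lambda>0$. The constant function $1$ is a unit vector, and $\N_0$ is the orthogonal projection onto $1^\perp$.

Let $H^\Gamma$ be the heat kernel with the Dirichlet condition on $\Gamma$, and put
$$
\xi(t)=\int_\M(H-H^\Gamma)(p,p;t)\,dA\ge0 .
$$

\begin{lem}\label{DN}
For $\lambda>0$ the operator $\N_\lambda-I$ is trace class, and its Fredholm determinant $\det\N_\lambda$ has the following properties.
\begin{enumerate}
\item $\partial_\lambda\log\det\N_\lambda=\int_0^\infty e^{-\lambda t}\xi(t)\,dt$, and similarly for $\tilde\m$.
\item $\det\N_\lambda/\det\tilde\N_\lambda\to1$ as $\lambda\to\infty$.
\item $\det\N_\lambda\sim Q(\lambda)$ and $\det\tilde\N_\lambda\sim\lambda\tilde A$ as $\lambda\to0+$.
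\end{enumerate}
\end{lem}

\begin{proof}
Take a cutoff function $\chi$ equal to $1$ near $\Gamma$ and supported in a collar $W$ of $\Gamma$ which avoids the $P_j$ and on which $\m=\tilde\m$. If $u=\Pi_\lambda f$, $\lambda\ge0$, then $q_\lambda(u,\chi^2u-u)=0$. Therefore
\begin{equation}\label{IMS}
q_\lambda[\chi u]=q_\lambda[u]+\int|\nabla\chi|^2u^2\,dA .
\end{equation}
Testing $n_\lambda$ with $\chi\Pi_0f$, we get
$$
0\le n_\lambda[f]-n_0[f]\le C(1+\lambda)\|\Pi_0f\|^2_{L^2(W)} .
$$
The Poisson operator is bounded from $H^{-1/2}(\Gamma)$ to $L^2(W)$, and the embedding $H^{1/2}(\Gamma)\subset H^{-1/2}(\Gamma)$ is Hilbert--Schmidt. So $B_\lambda=\N_\lambda-\N_0\ge0$ is trace class.

Points have zero capacity, so $\Pi_0f$ is a limit in $H^1(X)$ of functions with the same trace that vanish near the $P_j$. Hence $n_\lambda[f]$ decreases to $n_0[f]$ as $\lambda\downarrow0$. By dominated convergence,
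\begin{equation}\label{B0}
\Tr B_\lambda\to0,\qquad\lambda\to0+.
\end{equation}

1. Regard $\Pi_\lambda$ as an operator from $\mathcal H$ to $L^2(\M)$. Since $q_0[\Pi_\lambda f]\ge n_0[f]$, we have $\lambda\Pi_\lambda^*\Pi_\lambda\le B_\lambda$, so $\Pi_\lambda$ is Hilbert--Schmidt. Let $R_\lambda=(\Delta+\lambda)^{-1}$, and let $R^\Gamma_\lambda$ be the resolvent with the Dirichlet condition on $\Gamma$. The form domain is the $q_\lambda$-orthogonal sum of $\Pi_\lambda\mathcal H$ and the functions vanishing on $\Gamma$. This gives
\begin{gather*}
R_\lambda-R_\lambda^\Gamma=\Pi_\lambda\N_\lambda^{-1}\Pi_\lambda^*,\\
\N_\lambda-\N_{\lambda'}=(\lambda-\lambda')\Pi_{\lambda'}^*\Pi_\lambda,\qquad
\Pi_\lambda-\Pi_{\lambda'}=(\lambda'-\lambda)R^\Gamma_\lambda\Pi_{\lambda'} .
\end{gather*}
Thus $\partial_\lambda\N_\lambda=\Pi_\lambda^*\Pi_\lambda$ in trace norm, and
$$
\partial_\lambda\log\det\N_\lambda=\Tr(\N_\lambda^{-1}\Pi_\lambda^*\Pi_\lambda)=\Tr(R_\lambda-R_\lambda^\Gamma).
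$$
The last operator is nonnegative. Its kernel $\int_0^\infty e^{-\lambda t}(H-H^\Gamma)\,dt$ is continuous away from $\Gamma$ and the $P_j$. Its trace is therefore the integral of the kernel over the diagonal, which proves the first assertion.

2. Test $n_\lambda$ with $\chi\tilde\Pi_\lambda f$. By \eqref{IMS} for $\tilde\m$, we have $\N_\lambda\le\tilde\N_\lambda+C\tilde\Pi_\lambda^*\tilde\Pi_\lambda$ with $C$ independent of $\lambda$. Since $\log\det$ is monotone and concave,
$$
\log\det\N_\lambda-\log\det\tilde\N_\lambda\le C\Tr(\tilde\N_\lambda^{-1}\tilde\Pi_\lambda^*\tilde\Pi_\lambda)=C\int_0^\infty e^{-\lambda t}\tilde\xi(t)\,dt .
$$
The right hand side tends to $0$ as $\lambda\to\infty$. Interchanging $\m$ and $\tilde\m$ gives the opposite estimate.

3. With respect to $\mathcal H=\mathbb R\cdot1\oplus1^\perp$,
$$
\N_\lambda=\begin{pmatrix}a&b^*\\ b&I+B'\end{pmatrix},\qquad
a=n_\lambda[1],\quad \|b\|^2\le\|B_\lambda\|\,a,\quad 0\le B',\quad\Tr B'\le\Tr B_\lambda .
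$$
By \eqref{B0},
$$
\det\N_\lambda=\det(I+B')\bigl(a-b^*(I+B')^{-1}b\bigr)\sim n_\lambda[1].
$$
Now $n_\lambda[1]$ is a sum over the components of $\M\setminus\Gamma$. On a component of finite area $A'$ the minimizer is $1-\lambda R_\lambda^\Gamma1$, and the contribution is $\lambda A'+O(\lambda^2)$. A cylindrical end contributes $2\pi r_j\sqrt\lambda$. On the exterior $\varrho>\varrho_0$ of a cone of angle $2\pi\alpha$ the minimizer is $K_0(\sqrt\lambda\varrho)/K_0(\sqrt\lambda\varrho_0)$, where $K_n$ is the modified Bessel function. The contribution is
$$
2\pi\alpha\varrho_0\sqrt\lambda\,\frac{K_1(\sqrt\lambda\varrho_0)}{K_0(\sqrt\lambda\varrho_0)}\sim\frac{4\pi\alpha}{\log(1/\lambda)} .
$$
On a general conical end $\m$ is a bounded conformal change of such a cone. Its contribution lies between those of the cone at $c\lambda$ and $C\lambda$, and has the same asymptotics. Summing, we obtain \eqref{Q}.
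\end{proof}

\subsection{Decomposition formula}

\begin{proof}[Proof of Theorem~\ref{dec}]
Let $\theta_j$ and $\tilde\theta_j$ be the renormalized traces of the Dirichlet problems in $(U_j,\m)$ and $(U_j,\tilde\m)$. The metrics agree outside the discs, so
$$
\theta-\tilde\theta=\xi-\tilde\xi+\sum_j(\theta_j-\tilde\theta_j).
$$
They also agree near $\Gamma$. By Lemma~\ref{heat}, $\xi-\tilde\xi=O(t^{1/2})$ and $\theta_j-\tilde\theta_j=\mathrm{const}+O(t^{1/2})$ as $t\to0$. Define $d_j(\lambda)$ by \eqref{D} with $\theta_j-\tilde\theta_j$ in place of $\theta$. Then
$$
\log\frac{D(\lambda)}{\tilde D(\lambda)\prod d_j(\lambda)}
=-\int_0^\infty e^{-\lambda t}(\xi-\tilde\xi)\frac{dt}t
=\log\frac{\det\N_\lambda}{\det\tilde\N_\lambda}.
$$
Indeed, by Lemma~\ref{DN} the last two expressions have the same derivative, and both vanish at infinity. It remains to use the third assertion of that lemma and $\tilde D(\lambda)\sim\lambda\dets\tilde\Delta$.
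\end{proof}

\section{Anomaly formula for surfaces with ends}

Let $\m_0$ be a smooth conformal metric on $X$, with Laplacian $\Delta_0$, area $A_0$ and curvature form $\Omega_0$. Write $\m=e^{2\varphi}\m_0$, and $\m_0=e^{2\psi_j}|d\zeta_j|^2$ near $P_j$. Put
\begin{equation}\label{S}
S(\m,\m_0)=-\frac1{12\pi}\int_X\varphi\,(\Omega+\Omega_0)+\frac16\sum_j\beta_j\Bigl(\phi_j(0)-\psi_j(0)+\frac12\Bigr).
\end{equation}
Let $\zeta_B(s;\alpha)=\sum_{k,l\ge0}(\alpha k+l+1)^{-s}$ be the Barnes double zeta function. Define $\kappa(\alpha)$, $\alpha>0$, by
\begin{equation}\label{kappa}
\log\kappa(\alpha)=2\zeta_R'(-1)-2\zeta_B'(0;\alpha)+\frac{(\alpha-1)^2}{6\alpha}\log\frac2\alpha-\frac12\log\alpha .
\end{equation}
In particular, $\kappa(1)=1$, $\kappa(2)=e^{\zeta_R'(-1)}$ and $\kappa(1/2)=2^{1/4}e^{\zeta_R'(-1)}$. Finally, set
\begin{equation}\label{kappaj}
\kappa_j=\begin{cases}
\kappa(\alpha_j),&\beta_j>-1,\\
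e^{2\zeta_R'(-1)}(4r_j)^{-1/6},&\beta_j=-1,\\
e^{4\zeta_R'(-1)}(4\alpha_j)^{-1/3}\kappa(\alpha_j)^{-1},&\beta_j<-1,
\end{cases}
\end{equation}
\begin{equation}\label{Lambda}
\Lambda(\lambda)=Q(\lambda)\prod_{\beta_j=-1}\lambda^{-1/4}\prod_{\beta_j<-1}\Bigl(\lambda^{\nu(\alpha_j)}\log\frac1\lambda\Bigr).
\end{equation}

\begin{thm}\label{anom}
For every tame metric $\m$ the limit $\Z(\m)=\lim_{\lambda\to0+}D(\lambda)/\Lambda(\lambda)$ exists, and
$$
\Z(\m)=\frac{\dets\Delta_0}{A_0}\,e^{S(\m,\m_0)}\prod_{j=1}^N\kappa_j .
$$
\end{thm}

If there are no ends, then $\Z(\m)=\dets\Delta/A$, and the statement is Kalvin's theorem \cite[Theorem 1.1]{K1}. That theorem reads
$$
\log\frac{\dets\Delta/A}{\dets\Delta_0/A_0}=-\frac1{12\pi}\int_X\varphi(\Omega+\Omega_0)+\sum_j\Bigl\{\frac{\beta_j}6\Bigl(\frac{\phi_j(0)}{\alpha_j}-\psi_j(0)\Bigr)-C(\beta_j)\Bigr\},
$$
where $C(\beta)=2\zeta_B'(0;\alpha)-2\zeta_R'(-1)-\frac{\beta^2}{6\alpha}\log2-\frac\beta{12}+\frac12\log\alpha$ with $\alpha=\beta+1$. One only has to substitute $\phi_j(0)=\log\alpha_j$. The proof of the general case is preceded by Lemma~\ref{coc} and Proposition~\ref{var}.

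\subsection{Change of the singular metric}

We write $\nabla^2u$ for the two-form $2i\partial\bar\partial u$.

\begin{lem}\label{coc}
Let $\m=e^{2\eta}\m'$ be two tame metrics for which the same parameters $\zeta_j$ are distinguished (zero orders are allowed). Then
\begin{multline*}
S(\m,\m_0)-S(\m',\m_0)=-\frac1{12\pi}\int_X\eta\,(\Omega+\Omega')\\
+\frac16\sum_j\Bigl\{(\beta_j+\beta_j')\bigl(\phi_j(0)-\phi_j'(0)\bigr)+\frac{\beta_j-\beta_j'}2\Bigr\},
\end{multline*}
where the primes refer to $\m'$.
\end{lem}

\begin{proof}
We have $\varphi=\varphi'+\eta$, and outside the $P_j$ we have $\Omega'-\Omega=\nabla^2\eta$ and $\Omega_0-\Omega'=\nabla^2\varphi'$. Hence
$$
\int\varphi(\Omega+\Omega_0)-\int\varphi'(\Omega'+\Omega_0)-\int\eta(\Omega+\Omega')=\int_{X\setminus\{P_j\}}(\eta\nabla^2\varphi'-\varphi'\nabla^2\eta).
$$
Near $P_j$,
$$
\eta=(\beta_j-\beta_j')\log|\zeta_j|+\phi_j-\phi_j',\qquad\varphi'=\beta_j'\log|\zeta_j|+\phi_j'-\psi_j .
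$$
By Green's formula the last integral equals
$$
-2\pi\sum_j\bigl\{\beta_j'(\phi_j-\phi_j')-(\beta_j-\beta_j')(\phi_j'-\psi_j)\bigr\}\big|_{\zeta_j=0}.
$$
Substitution into \eqref{S} gives the claim.
\end{proof}

\subsection{Conical ends with a residue}

Let $\g_0$ be a smooth rotationally symmetric conformal metric on $\mathbb C$, equal to $|d(w^\alpha)|^2$ for $|w|\ge1$. Let $\sigma$ be a smooth real function on the Riemann sphere, harmonic near $\infty$, with $\sigma(\infty)=0$. Put $\g_s=e^{2s\sigma}\g_0$, $0\le s\le1$, and denote the corresponding objects by $D^s$, $\theta^s$, $\Omega^s$.

\begin{prop}\label{var}
$\displaystyle\lim_{\lambda\to0+}\log\frac{D^1(\lambda)}{D^0(\lambda)}=-\frac1{12\pi}\int\sigma\,(\Omega^0+\Omega^1)$.
\end{prop}

In general $\sigma$ is not integrable with respect to $dA$, so the usual trace computation behind the Polyakov formula is not available. We use instead the finiteness of the Dirichlet integral of $\sigma$.

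\begin{proof}
Below $H$, $dA$ and the distance $d$ refer to $\g_s$, and all estimates are uniform in $s$. A fixed radial map is a bi-Lipschitz equivalence between $(\mathbb C,\g_s)$ and the Euclidean plane. Consequently \cite{SC},
\begin{equation}\label{gauss}
H(p,q;t)\le Ct^{-1}e^{-c\,d(p,q)^2/t},\qquad t>0 .
\end{equation}
With $\varrho=1+d(0,p)$ we also have
\begin{equation}\label{diag}
\Bigl|H(p,p;t)-\frac1{4\pi t}\Bigr|\le\frac C{1+t}\,e^{-c\varrho^2/(1+t)},\qquad t>0 .
\end{equation}
For $t\ge\varrho^2$ this follows from \eqref{gauss}. For bounded $\varrho$ and $t\le\varrho^2$ it follows from the short time expansion. For large $\varrho$ the ball of radius $c\varrho$ about $p$ is Euclidean. Rescaling it to unit size and using \eqref{loc}, we get the bound $C\varrho^{-2}e^{-c\varrho^2/t}$, which suffices for $t\le\varrho^2$.

Put
$$
h(p)=\int_0^\infty e^{-\lambda t}\Bigl(H(p,p;t)-\frac1{4\pi t}\Bigr)dt .
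$$
By \eqref{diag}, $h$ decays exponentially in $\varrho$, locally uniformly in $\lambda>0$. By \eqref{D}, $\partial_\lambda\log D^s=\int h\,dA$.

Write $\lambda\g_s=V|dw|^2$. The kernel $G(p,q)$ of $(\Delta+\lambda)^{-1}$ is the Green function of $-4\partial_w\partial_{\bar w}+V$, and
\begin{align*}
h(p)&=\lim_{q\to p}\Bigl(G(p,q)-\frac1{2\pi}K_0\bigl(\sqrt\lambda\,d(p,q)\bigr)\Bigr)\\
&=\lim_{q\to p}\Bigl(G(p,q)+\frac1{2\pi}\log|w(p)-w(q)|\Bigr)+\frac1{4\pi}\log V(p)+\mathrm{const}.
\end{align*}
By \eqref{gauss}, $0<G\le CK_0(c\sqrt\lambda\,d)$. This bound allows us to differentiate the resolvent identity and then let $q\to p$. If $V$ varies with $\dot V=uV$ and $u$ is bounded, we obtain
$$
\dot h(p)=\frac{u(p)}{4\pi}-\lambda\int G(p,q)^2u(q)\,dA(q).
$$
Here $u=2\sigma$ corresponds to $\partial_s$, and $u=1$ corresponds to $\lambda\partial_\lambda$. Therefore
$$
(\partial_sh-2\sigma\lambda\partial_\lambda h)(p)=2\lambda\int G(p,q)^2\bigl(\sigma(p)-\sigma(q)\bigr)dA(q).
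$$
Let $\chi$ be smooth with compact support. Since $\partial_s\,dA=2\sigma\,dA$ and $G$ is symmetric,
\begin{multline}\label{closed}
\partial_s\int\chi h\,dA-\partial_\lambda\Bigl(2\lambda\int\chi\sigma h\,dA\Bigr)\\
=\lambda\iint G(p,q)^2\bigl(\sigma(p)-\sigma(q)\bigr)\bigl(\chi(p)-\chi(q)\bigr)dA(p)\,dA(q).
\end{multline}

In the Euclidean plane, for $k\ge0$,
$$
\iint k(x-y)|f(x)-f(y)|^2dx\,dy\le\int k(x)|x|^2dx\int|\nabla f|^2dx .
$$
Transfer this inequality by the bi-Lipschitz map and apply the Cauchy--Schwarz inequality. The right hand side of \eqref{closed} is then bounded by $C\|\nabla\sigma\|_{L^2}\|\nabla\chi\|_{L^2}$, locally uniformly in $\lambda$. The Dirichlet integral is conformally invariant. So $\|\nabla\sigma\|_{L^2}<\infty$, and there are logarithmic cutoffs $0\le\chi_k\le1$ with $\chi_k\to1$ pointwise and $\|\nabla\chi_k\|_{L^2}\to0$.

Integrate \eqref{closed} with $\chi=\chi_k$ over $0\le s\le1$, $\lambda_1\le\lambda\le\lambda_2$, and let $k\to\infty$. We find that
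\begin{equation}\label{const}
\log\frac{D^1(\lambda)}{D^0(\lambda)}-2\int_0^1\!\!\int_0^\infty\lambda e^{-\lambda t}\,T(s,t)\,dt\,ds
\end{equation}
does not depend on $\lambda$, where
$$
T(s,t)=\int\sigma(p)\Bigl(H(p,p;t)-\frac1{4\pi t}\Bigr)dA .
$$
By \eqref{diag}, $T$ is bounded and $T(s,t)\to\frac1{12\pi}\int\sigma\,\Omega^s$ as $t\to0$. Since $\sigma(\infty)=0$, the same estimate gives $T(s,t)\to0$ as $t\to\infty$.

As $\lambda\to0$, the second term in \eqref{const} therefore tends to $0$. As $\lambda\to\infty$, it tends to $-\frac1{12\pi}\int\sigma(\Omega^0+\Omega^1)$, because $\Omega^s=\Omega^0-s\nabla^2\sigma$. The first term tends to $0$ as $\lambda\to\infty$ by \eqref{D}, because $\int\nabla^2\sigma=0$ and so $\theta^1(0)=\theta^0(0)$. Comparing the two limits proves the proposition.
\end{proof}

\subsection{Contributions of the ends}

\begin{proof}[Proof of Theorem~\ref{anom}]
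Apply Kalvin's theorem to $\tilde\m$ and insert the result in Theorem~\ref{dec}. By Lemma~\ref{coc}, $S(\m,\m_0)-S(\tilde\m,\m_0)$ is a sum of terms each of which depends only on the data in one disc $U_j$. Thus
\begin{equation}\label{L}
D(\lambda)\sim Q(\lambda)\,\frac{\dets\Delta_0}{A_0}\,e^{S(\m,\m_0)}\prod_{\beta_j>-1}\kappa(\alpha_j)\prod_{\beta_j\le-1}L_j(\lambda),
\end{equation}
where $L_j>0$ depends only on the restrictions of $\m$, $\tilde\m$, $\zeta_j$ to $U_j$. We may therefore find the asymptotics of $L_j$ by applying \eqref{L} to any surface that contains a copy of these data.

Take for $\m_0$ the unit sphere $4(1+|w|^2)^{-2}|dw|^2$, for which $\dets\Delta_0=e^{1/2-4\zeta_R'(-1)}$ \cite{OPS}. Consider $\m=c^2|w|^{2\beta}|dw|^2$ with the parameters $w$ at $0$ and $1/w$ at $\infty$. They are distinguished if $\beta=-1$ or $c=\beta+1$. At both points $\phi_j=\log c$ and $\psi_j(0)=\log2$, and the mean value of $\varphi$ over the sphere is $\log(c/2)+1$. So $S=-\frac23\log\frac c2-\frac12$, and
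\begin{equation}\label{model}
\frac{\dets\Delta_0}{A_0}\,e^{S(\m,\m_0)}=\frac{e^{-4\zeta_R'(-1)}}{4\pi}\Bigl(\frac2c\Bigr)^{2/3}.
\end{equation}

{\bf Cylindrical end.} Take $\beta=-1$, $c=r_j$, and cap both ends of this infinite cylinder in the same way as $U_j$. Here $\theta\equiv0$, $D\equiv1$ and $Q=4\pi r_j\sqrt\lambda$. By \eqref{L} and \eqref{model},
$$
L_j^2\sim e^{4\zeta_R'(-1)}(4r_j)^{-1/3}\lambda^{-1/2},\qquad\text{that is,}\qquad L_j\sim\kappa_j\lambda^{-1/4}.
$$

{\bf Conical end with constant $\phi_j$.} Take $c=\beta+1=\alpha_j$. This is the infinite cone, with one conical point and one end. Its trace $\theta$ is constant by scaling, and equals $\nu(\alpha_j)$ by Lemma~\ref{heat}. Hence $D=\lambda^{\nu(\alpha_j)}$, while $Q=4\pi\alpha_j/\log(1/\lambda)$. Now \eqref{L} and \eqref{model} give
\begin{equation}\label{Lcone}
L_j\sim\kappa_j\,\lambda^{\nu(\alpha_j)}\log(1/\lambda).
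\end{equation}

{\bf General conical end.} In Proposition~\ref{var} take $\alpha=\alpha_j$ and choose $\sigma$ so that $\sigma(w)=\phi_j(1/w)-\log\alpha_j$ for $|w|\ge1/\epsilon_j$. Then $\g_1$ coincides with $\m$ on $U_j$, with $\zeta_j=1/w$. The theorem holds for $\g_0$ by the previous case. By Proposition~\ref{var} and Lemma~\ref{coc},
$$
D^1(\lambda)/D^0(\lambda)\to\exp\bigl(S(\g_1,\m_0)-S(\g_0,\m_0)\bigr),
$$
so it holds for $\g_1$ as well. Comparing with \eqref{L} for $\g_1$, we get \eqref{Lcone} again.

Inserting these asymptotics in \eqref{L} for the original surface completes the proof.
\end{proof}

\section{Bergman tau-function and explicit formulas}

From now on $\m$ is flat. We first define $|\tau|$ for arbitrary real orders.

{\bf Genus $g\ge1$.} Let $v=(v_1,\dots,v_g)$ be the normalized holomorphic differentials, $\B$ the period matrix, $Y=\Im\B$, $\Theta$ the theta-function, $E$ the prime form, and $K^P$ the vector of Riemann constants. Following \cite{Fay}, put
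$$
\mathcal C(P)=\frac1{\mathcal W(P)}\sum_{k_1,\dots,k_g}\partial_{k_1}\cdots\partial_{k_g}\Theta(K^P)\,v_{k_1}(P)\cdots v_{k_g}(P),
\qquad\mathcal W=\det\Bigl(\frac{v_k^{(l-1)}}{(l-1)!}\Bigr).
$$
Note the factorials in the Wronskian; they matter for the constant. For $x\in\mathbb C^g$ write $[x]=\langle\Im x,Y^{-1}\Im x\rangle$, and set
$$
\|E\|(P,P')=|E(P,P')|\,e^{-\pi[\int_P^{P'}v]},\qquad\|\mathcal C\|(P)=|\mathcal C(P)|\,e^{-\pi[K^P]} .
$$

{\bf Genus zero.} In a uniformizing parameter $w$ put $\|E\|=|w-w'|\,|dw\,dw'|^{-1/2}$, $\|\mathcal C\|=1$ and $\det Y=1$.

In either case write $\m=\rho^2|dz|^2$ near a nonsingular point $P$, and define
\begin{equation}\label{tau}
\begin{gathered}
|\tau|=\mathcal F^{2/3}\prod_{j<k}\|E\|(P_j,P_k)^{\beta_j\beta_k/6},\\
\mathcal F=\rho(P)^{(g-1)/2}\,\|\mathcal C\|(P)\prod_j\|E\|(P,P_j)^{(1-g)\beta_j/2}.
\end{gathered}
\end{equation}
The prime form is evaluated in the parameter $z$ at $P$ and in $\zeta_j$ at $P_j$. We shall see that $\mathcal F$ does not depend on $P$ or $z$. In genus zero, for $\m=c^2\prod|w-p_j|^{2\beta_j}|dw|^2$, the definition reduces to
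\begin{equation}\label{tau0}
|\tau|^2=c^{-2/3}\prod_{j<k}|p_j-p_k|^{\beta_j\beta_k/3}\prod_j\Bigl|\frac{d\zeta_j}{dw}(p_j)\Bigr|^{-\beta_j^2/6}.
\end{equation}
If some $p_j=\infty$, one omits the differences containing it and differentiates $\zeta_j$ with respect to $1/w$.

\begin{thm}\label{main}
For every flat metric of the form \eqref{local} on a compact Riemann surface of genus $g\ge0$,
\begin{equation}\label{result}
\lim_{\lambda\to0+}\frac{D(\lambda)}{\Lambda(\lambda)}
=(2\pi)^{-4/3}\bigl(\pi^{-1/3}e^{4\zeta_R'(-1)}\bigr)^{g-1}\prod_{j=1}^N\kappa_j\;\det Y\,|\tau|^2 ,
\end{equation}
with $\Lambda$, $\kappa_j$ and $|\tau|$ given by \eqref{Lambda}, \eqref{kappaj} and \eqref{tau}.
\end{thm}

We recall what is needed from Arakelov theory; see \cite{Faltings,deJong}. For $g\ge1$ let $\mu=\frac i{2g}\sum(Y^{-1})_{kl}\,v_k\wedge\bar v_l$. The Arakelov Green function $\G$ is symmetric and is defined by
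$$
\nabla^2\log\G(\cdot,P)=2\pi(\delta_P-\mu),\qquad\int\log\G(\cdot,P)\,\mu=0 .
$$
The Arakelov metric $\m_0=e^{2\psi}|dz|^2$ is given by $e^{\psi(P)}=\lim_{P'\to P}\G(P,P')/|z(P)-z(P')|$. Its curvature form is $\Omega_0=2\pi(2-2g)\mu$.

Faltings' invariant $\delta$ is characterized by the following identity \cite[p.~402]{Faltings}. For generic points $P,R_1,\dots,R_g$ and $x=K^P+\sum_l\int_P^{R_l}v$,
\begin{equation}\label{falt}
(\det Y)^{1/4}e^{-\pi[x]}|\Theta(x)|=e^{-\delta/8}\,\frac{|\det v_k(R_l)|\prod_le^{-\psi(R_l)}}{(\det Y)^{1/2}\prod_{k<l}\G(R_k,R_l)}\prod_l\G(R_l,P).
\end{equation}
Wentworth \cite[Theorem 1.3]{W1} (see also \cite[Section 1]{W2}) proved that, for the Arakelov metric,
\begin{equation}\label{went}
6\log\frac{\dets\Delta_0}{A_0}=-\delta-8\log2\pi+(g-1)\bigl(24\zeta_R'(-1)-1-2\log\pi\bigr).
\end{equation}

For $g=0$ take $\m_0=e\,(1+|w|^2)^{-2}|dw|^2$, let $\mu$ be its normalized area form, and put $\delta=0$. Then
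$$
\G=\sqrt e\,|w-w'|\,(1+|w|^2)^{-1/2}(1+|w'|^2)^{-1/2}.
$$
The relations between $\G$, $\psi$ and $\Omega_0$ remain valid. So does \eqref{went}: the sphere of radius $a=\sqrt e/2$ has $\dets\Delta_0=a^{4/3}e^{1/2-4\zeta_R'(-1)}$.

The next two identities are essentially contained in \cite{Fay}. We prove them in order to fix the constants.

\begin{lem}\label{arak}
For all $g\ge0$,
$$
\|E\|(P,P')=\G(P,P')\,e^{-(\psi(P)+\psi(P'))/2},\qquad
\|\mathcal C\|=e^{-\delta/8}(\det Y)^{-3/4}e^{-g(g-1)\psi/2}.
$$
\end{lem}

\begin{proof}
For $g=0$ both are immediate. Let $g\ge1$. The function $\|E\|e^{(\psi(P)+\psi(P'))/2}$ is single-valued. As a function of $P$, its logarithm has Laplacian
$$
2\pi\delta_{P'}-2\pi g\mu-\tfrac12\Omega_0=2\pi(\delta_{P'}-\mu).
$$
Its ratio to $\G(P,P')$ is therefore constant in $P$, and the ratio tends to $1$ as $P\to P'$.

For the second identity let $P$ be a non-Weierstrass point, $z(P)=0$, and $z_l=z(R_l)$. By Riemann's theorem $\Theta(x)$ vanishes whenever one of the $z_l$ does. Applying $\partial_{z_1}\cdots\partial_{z_g}$ at the origin, we find
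$$
\Theta(x)=z_1\cdots z_g\bigl(\mathcal W(P)\,\mathcal C(P)+o(1)\bigr),\qquad z_1,\dots,z_g\to0 .
$$
Moreover, $\det v_k(R_l)/\prod_{k<l}(z_l-z_k)\to\mathcal W(P)$. Divide \eqref{falt} by $|z_1\cdots z_g|$ and pass to the limit. This gives the identity at $P$, and continuity extends it to the Weierstrass points.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Apply Theorem~\ref{anom} with the Arakelov metric. In this proof $\phi_j$ and $\psi_j$ denote the values at $\zeta_j=0$. Since $\m$ is flat and $\sum\beta_j=2g-2$,
\begin{equation}\label{phi}
\varphi=\varphi_0+\sum_j\beta_j\log\G(\cdot,P_j)
\end{equation}
with a constant $\varphi_0$. Hence
\begin{equation}\label{S2}
S(\m,\m_0)=\frac{g-1}3\varphi_0+\frac16\sum_j\beta_j(\phi_j-\psi_j)+\frac{g-1}6 .
\end{equation}
Insert $\log\rho=\varphi+\psi$ and Lemma~\ref{arak} in \eqref{tau}. All terms depending on $P$ cancel, and
$$
\log\mathcal F=\frac{g-1}2\varphi_0-\frac\delta8-\frac34\log\det Y+\frac{g-1}4\sum_j\beta_j\psi_j .
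$$
Letting the argument in \eqref{phi} tend to $P_j$, we get
$$
\sum_{k\ne j}\beta_k\log\G(P_j,P_k)=\phi_j-\varphi_0-(\beta_j+1)\psi_j .
$$
Together with Lemma~\ref{arak} this yields
$$
\sum_{j<k}\beta_j\beta_k\log\|E\|(P_j,P_k)=\frac12\sum_j\beta_j\phi_j-(g-1)\varphi_0-\frac{2g-1}2\sum_j\beta_j\psi_j .
$$
Therefore
\begin{equation}\label{tauS}
\log\bigl(\det Y\,|\tau|^2\bigr)=-\frac\delta6+\frac{g-1}3\varphi_0+\frac16\sum_j\beta_j(\phi_j-\psi_j).
\end{equation}
By \eqref{went}, \eqref{S2} and \eqref{tauS},
$$
\log\frac{\dets\Delta_0}{A_0}+S(\m,\m_0)=\log\bigl(\det Y|\tau|^2\bigr)-\frac43\log2\pi+(g-1)\Bigl(4\zeta_R'(-1)-\frac13\log\pi\Bigr),
$$
and \eqref{result} follows.
\end{proof}

\begin{Remark}\label{norm}
Let $\m=|\omega|^2$ and $g\ge2$. The Gaussian factors in \eqref{tau} multiply to $\exp(-\frac{2\pi}3[K^P]+\frac\pi6[\mathcal A])$, where $\mathcal A=\sum\beta_j\int_P^{P_j}v$. We have $\mathcal A+2K^P+\B\mathbf r+\mathbf q=0$ with integer vectors $\mathbf r,\mathbf q$. So this product equals
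$$
\Bigl|\exp\Bigl(-\frac{2\pi i}3\langle\mathbf r,K^P\rangle-\frac{\pi i}6\langle\mathbf r,\B\mathbf r\rangle\Bigr)\Bigr| .
$$
Thus \eqref{tau} is the modulus of the tau-function of \cite{HKK1}, with the Wronskian normalized as above. For $g\le1$ the formulas of \cite{HKK1} use another normalization: by \eqref{tau0} and \eqref{tauS}, their $|\tau|$ is ours multiplied by $\prod_je^{-\beta_j\phi_j(0)/12}$.
\end{Remark}

We return to Mandelstam diagrams. It is shown in \cite[Section 2.3]{HKK1} that $\det(\Delta,\mathring\Delta)$ is the limit of $\det(\Delta+\lambda,\mathring\Delta+\lambda)$ as $\lambda\to0+$, and we use this description on all strata.

\begin{cor}\label{mand}
Let $\M$ be any Mandelstam diagram of genus $g$, with zeros of multiplicities $k_1,k_2,\dots$. Let $\mathring\M$ be a connected diagram of genus zero with the same ends and with zeros of multiplicities $\mathring k_1,\mathring k_2,\dots$. Then
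$$
\det(\Delta,\mathring\Delta)=C\det\Im\B\,|\tau|^2,\qquad
C=\frac{\bigl(\pi^{-1/3}e^{4\zeta_R'(-1)}\bigr)^g}{|\mathring\tau|^2}\,\frac{\prod_l\kappa(k_l+1)}{\prod_l\kappa(\mathring k_l+1)},
$$
where $|\mathring\tau|$ is given by \eqref{tau0}. If both diagrams are simple, then $C=(\pi^{-1/3}e^{6\zeta_R'(-1)})^g|\mathring\tau|^{-2}$. For two ends of circumference $2\pi r$ one has $|\mathring\tau|^{-2}=r^{2/3}$.
\end{cor}

\begin{proof}
Use \eqref{rel} and divide the formulas \eqref{result} for the two diagrams. The functions $\Lambda$ and the factors of the ends cancel. A simple diagram $\M$ has $2g$ more zeros than a simple $\mathring\M$, and $\kappa(2)=e^{\zeta_R'(-1)}$. With two ends, $\mathring\M$ is the cylinder $r^2|dw/w|^2$.
\end{proof}

\begin{Remark}
Let $f$ be a meromorphic function with $n$ distinct poles, $\m=|df|^2$, and let the reference surface be the union of $n$ infinite cones, as in \cite{HKK2}. Then $\mathring D=\lambda^{\sum\nu(\alpha_j)}$ and $\sum\alpha_j=\deg f$, with both sums over the poles. Hence
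$$
\det(\Delta+\lambda,\mathring\Delta+\lambda)\sim4\pi\deg f\,\bigl(\log(1/\lambda)\bigr)^{n-1}\,\Z(\m),
$$
where $\Z(\m)$ is the right hand side of \eqref{result}.
\end{Remark}

\begin{Remark}
Theorem~\ref{main} also gives the determinant of the Friedrichs spinor Laplacian on a Mandelstam diagram (see \cite{DP} for the question and \cite{KoKo} for compact translation surfaces). Given a spin structure on $X$, the spinors $\pm\sqrt\omega$ define a double cover $\hat\M$, branched at the ends and at the zeros of odd order. It is a flat surface with ends of radii $2r_j$ and parameters $\sqrt{\zeta_j}$. The spinor Laplacian is the odd part of $\hat\Delta$, so its renormalized heat trace is $\hat\theta-\theta$. Since $\hat\Lambda=2\Lambda$, its determinant is $\lim_{\lambda\to0+}\hat D/D=2\Z(\hat\m)/\Z(\m)$, and both factors are given by \eqref{result}.
\end{Remark}

\appendix
\section{Appendix}

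\subsection{Proof of Lemma~\ref{heat}}\label{A1}

We use the following consequence of finite propagation speed \cite{CGT}. Suppose that balls of radius $d\ge d_0$ about points $p$ and $p'$ of two surfaces are isometric. Then
\begin{equation}\label{loc}
|H(p,p;t)-H'(p',p';t)|\le Ce^{-cd^2/t},\qquad t>0,
\end{equation}
where $C$ and $c$ depend only on the ball of radius $d_0$, which is assumed smooth. Indeed, in the formula
$$
e^{-t\Delta}=(4\pi t)^{-1/2}\int_{\mathbb R}e^{-s^2/4t}\cos(s\sqrt\Delta)\,ds
$$
the times $|s|<d/2$ contribute equally to both kernels near the centers. The remaining part, cut off smoothly and multiplied by any fixed power of $1+\Delta$, has norm $O(e^{-cd^2/t})$. Local elliptic estimates then give \eqref{loc}.

At distance $\varrho$ along a cylindrical end, compare with the infinite cylinder, taking $d=c\varrho$. In a conical end use the local coordinate $z=\zeta_j^{-\alpha_j}$. There $\m=|f'(z)dz|^2$ with $f'\to1$ at infinity, so $f$ is injective on the discs $|z-z_0|<c|z_0|$ for large $|z_0|$. Thus the ball of radius $c'\varrho$ about a point at a large distance $\varrho$ is Euclidean, and we compare with the plane. In both cases the error is $O(e^{-c\varrho^2/t})$. This proves that the limit \eqref{theta} exists, and that the ends contribute $O(e^{-c/t})$ as $t\to0$ and $O(t)$ as $t\to\infty$.

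Over the compact part, the integral of $H(p,p;t)$ decreases in $t$. Its short time expansion is local; see the parametrix construction in \cite[Section 2.3]{HKK1}. It consists of the interior and boundary terms of \cite{MS} and the constant $\nu(\alpha_j)$ for each conical point \cite{Cheeger}. This gives the remaining assertions.\qed

\subsection{Two examples}

The first example checks the constants independently. Let $\M$ be the quotient of the cylinder $r^2|dw/w|^2$ by $w\mapsto1/w$. It has two conical points of angle $\pi$ and one cylindrical end, with parameter $w$. The method of images gives $\theta\equiv1/4$, so $D=\lambda^{1/4}$. On the other hand, with $u=w+1/w$ the metric is $r^2|du|^2/|u^2-4|$, and \eqref{tau0} gives $|\tau|^2=2^{1/6}r^{-5/6}$. The right hand side of \eqref{result} equals $(2\pi r)^{-1}$, and $\Lambda=2\pi r\lambda^{1/4}$, as required.

The second example is the simplest one with a residue at a conical end. Let $\omega=(1+a/w)\,dw$ with $a>0$. There is a conical point of angle $4\pi$ at $-a$, a cylindrical end of radius $a$ at $0$ with parameter $(w/a)e^{w/a}$, and a conical end with $\alpha=1$ at $\infty$. Here $|\tau|^2=(2/a)^{1/12}$ and $\Lambda=4\pi\lambda^{-1/4}$, so
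$$
D(\lambda)\sim e^{3\zeta_R'(-1)}\,(2a\lambda)^{-1/4},\qquad\lambda\to0+.
$$

\begin{thebibliography}{99}
\bibitem{BFK} D.~Burghelea, L.~Friedlander, T.~Kappeler, Meyer--Vietoris type formula for determinants of elliptic differential operators, J. Funct. Anal. 107 (1992), 34--65.
\bibitem{Carron} G.~Carron, D\'eterminant relatif et la fonction Xi, Amer. J. Math. 124 (2002), 307--352.
\bibitem{Cheeger} J.~Cheeger, Spectral geometry of singular Riemannian spaces, J. Differential Geom. 18 (1983), 575--657.
\bibitem{CGT} J.~Cheeger, M.~Gromov, M.~Taylor, Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds, J. Differential Geom. 17 (1982), 15--53.
\bibitem{DP} E.~D'Hoker, D.~H.~Phong, Functional determinants on Mandelstam diagrams, Comm. Math. Phys. 124 (1989), 629--645.
\bibitem{Faltings} G.~Faltings, Calculus on arithmetic surfaces, Ann. of Math. 119 (1984), 387--424.
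\bibitem{Fay} J.~Fay, Kernel functions, analytic torsion, and moduli spaces, Mem. Amer. Math. Soc. 96 (1992), no.~464.
\bibitem{Forman} R.~Forman, Functional determinants and geometry, Invent. Math. 88 (1987), 447--493.
\bibitem{HKK1} L.~Hillairet, V.~Kalvin, A.~Kokotov, Spectral determinants on Mandelstam diagrams, Comm. Math. Phys. 343 (2016), 563--600; arXiv:1312.0167.
\bibitem{HKK2} L.~Hillairet, V.~Kalvin, A.~Kokotov, Moduli spaces of meromorphic functions and determinant of the Laplacian, Trans. Amer. Math. Soc. 370 (2018), 4559--4599; arXiv:1410.3106.
\bibitem{Huber} A.~Huber, On subharmonic functions and differential geometry in the large, Comment. Math. Helv. 32 (1957), 13--72.
\bibitem{HT} D.~Hulin, M.~Troyanov, Prescribing curvature on open surfaces, Math. Ann. 293 (1992), 277--315.
\bibitem{IM} N.~Ishibashi, K.~Murakami, Worldsheet theory of light-cone gauge noncritical strings on higher genus Riemann surfaces, arXiv:1603.08337.
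\bibitem{deJong} R.~de Jong, Arakelov invariants of Riemann surfaces, Doc. Math. 10 (2005), 311--329.
\bibitem{KaKo} C.~Kalla, D.~Korotkin, Baker--Akhiezer spinor kernel and tau-functions on moduli spaces of meromorphic differentials, arXiv:1307.0481.
\bibitem{K1} V.~Kalvin, Polyakov--Alvarez type comparison formulas for determinants of Laplacians on Riemann surfaces with conical singularities, J. Funct. Anal. 280 (2021), 108866; arXiv:1910.00104.
\bibitem{K2} V.~Kalvin, Spectral determinants of flat metrics on the bielliptic genus-two locus, arXiv:2608.15752.
\bibitem{Kok} A.~Kokotov, Polyhedral surfaces and determinant of Laplacian, Proc. Amer. Math. Soc. 141 (2013), 725--735.
\bibitem{KoKo} A.~Kokotov, D.~Korikov, Laplacians in spinor bundles over translation surfaces: self-adjoint extensions and regularized determinants, arXiv:2402.12529.
\bibitem{KK} A.~Kokotov, D.~Korotkin, Tau-functions on spaces of Abelian differentials and higher genus generalizations of Ray--Singer formula, J. Differential Geom. 82 (2009), 35--100.
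\bibitem{MS} H.~P.~McKean, I.~M.~Singer, Curvature and the eigenvalues of the Laplacian, J. Differential Geom. 1 (1967), 43--69.
\bibitem{Mueller} W.~M\"uller, Relative zeta functions, relative determinants and scattering theory, Comm. Math. Phys. 192 (1998), 309--347.
\bibitem{OPS} B.~Osgood, R.~Phillips, P.~Sarnak, Extremals of determinants of Laplacians, J. Funct. Anal. 80 (1988), 148--211.
\bibitem{SC} L.~Saloff-Coste, Uniformly elliptic operators on Riemannian manifolds, J. Differential Geom. 36 (1992), 417--450.
\bibitem{Sonoda} H.~Sonoda, Functional determinants on punctured Riemann surfaces and their application to string theory, Nuclear Phys. B 294 (1987), 157--192.
\bibitem{W1} R.~Wentworth, Precise constants in bosonization formulas on Riemann surfaces. I, Comm. Math. Phys. 282 (2008), 339--355.
\bibitem{W2} R.~Wentworth, Gluing formulas for determinants of Dolbeault laplacians on Riemann surfaces, arXiv:1008.2914.
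\end{thebibliography}

\end{document}
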